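\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\Sph}{\mathcal{S}(X/K,R)}
\newcommand{\Hec}{\mathcal{H}(G,K,R)}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\defeq}{\vcentcolon=}

\begin{document}

\title{Elementary divisors of symmetric forms and a conjecture of Hironaka}
\author{Claude}
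\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hironaka's conjecture, first proved by Corato-Zanarella: over a $p$-adic field with $p$ odd, the spherical functions on nondegenerate symmetric $r\times r$ matrices form a free Hecke module of rank $4^r$. The proof uses only linear algebra over the ring of integers, and it works for every coefficient ring.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
Fix an integer $r\ge1$ and a non-archimedean local field $F$ of odd residue characteristic. Put $G\defeq\mathrm{GL}_r(F)$ and $K\defeq\mathrm{GL}_r(\OF)$, and let $G$ act on
\[
X\defeq\{x\in G\colon x^\intercal=x\}
\]
by $x\cdot g\defeq g^\intercal xg$. Given a ring $R$, write $\Sph$ for the \emph{spherical functions}: the $K$-invariant, locally constant functions $X\to R$ of compact support. The Hecke algebra $\Hec$ of compactly supported functions $K\backslash G/K\to R$ acts on them by
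\begin{equation}\label{action}
(T\phi)(x)\defeq\sum_{gK\in G/K}T(g)\,\phi(x\cdot g).
\end{equation}

\begin{theoremA}
For every ring $R$, the $\Hec$-module $\Sph$ is free of rank $4^r$. It has a basis consisting of characteristic functions of $K$-orbits.
\end{theoremA}

The orbits in question are listed in Theorem~\ref{basis}. For $R=\mathbb{C}$, freeness of rank $4^r$ was conjectured by Hironaka \cite{Hir89}, who settled the cases $r\le2$. Corato-Zanarella \cite[Theorem A]{CZ} proved it for all $r$, for $F$ a $p$-adic field and $2\in R^\times$. The argument below does not need $2\in R^\times$, so it also covers $R=\Z$.

The proof in \cite{CZ} first determines the minuscule Hecke operators completely. This involves counting subspaces of finite quadratic spaces, finding the isometry class of every lattice between $\varpi\Lambda$ and $\Lambda$, and encoding the answer by straightening relations, whose consistency is checked with Bergman's diamond lemma and a computer. Freeness is then read off from leading terms. We obtain the leading terms directly, and use none of those steps. We do not recover the full description of the Hecke action given in \cite{CZ}.

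Our method is closest to that of Aizenbud--Sayag \cite{AS}. They reproved Hironaka's freeness theorem for unramified Hermitian forms \cite{Hir99}, over $\mathbb{C}$, by filtering the algebra and the module by their Cartan decompositions. The plan of comparing leading terms and then dividing exponents by $2$ is theirs, and appears also in \cite[\S5.1]{CZ}. In the Hermitian case an orbit is determined by its elementary divisors, so the leading term is a single orbit, and over $\mathbb{C}$ it suffices to know that its coefficient is nonzero. In the symmetric case up to $2^r$ orbits have the same elementary divisors, and we have to determine how a Hecke operator mixes them.

\subsection{Strategy and structure of the paper}
Every orbit contains a diagonal matrix with entries $\eta^{s_i}\varpi^{e_i}$, where $\varpi$ is a uniformizer, $\eta$ is a nonsquare unit, $e_1\le\cdots\le e_r$ and $s_i\in\{0,1\}$. We label the orbit by the lexicographically smallest such pair $(e,s)$, and write $\delta(e,s)$ for its characteristic function. For $\lambda_1\le\cdots\le\lambda_r$, the characteristic function $T_\lambda$ of $K\varpi^{-\lambda}K$ turns out to satisfy
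\[
T_\lambda\,\delta(f,t)=\delta(f+2\lambda,t)+(\text{lexicographically larger terms}).
\]
The reason is that, at a matrix $x$ with exponents $f+2\lambda$, at most one coset contributes to the sum \eqref{action}. Theorem A then follows by division with remainder. Since all the $T_\lambda$ are treated at once, we need nothing about the ring structure of $\Hec$.

Section~\ref{OrbitSection} recalls the classification of orbits and chooses the labels. Section~\ref{CosetSection} isolates the contributing coset. Section~\ref{HeckeSection} proves Theorem A.

\subsection{Notations}
Let $v$ be the valuation of $F$, with $v(\varpi)=1$, and fix a nonsquare $\eta\in\OF^\times$. For $e\in\Z^r$ we put $\varpi^e\defeq\diag(\varpi^{e_1},\ldots,\varpi^{e_r})$ and $\Sigma_j(e)\defeq e_1+\cdots+e_j$. We write $\ge_\lex$ for the lexicographic order on integer vectors, and
\[
P\defeq\{e\in\Z^r\colon e_1\le\cdots\le e_r\}.
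\]

\subsubsection*{Elementary divisors}
By the Smith normal form, each $g\in G$ lies in $K\varpi^{\ed(g)}K$ for a unique $\ed(g)\in P$, and
\[
d_j(g)\defeq\Sigma_j(\ed(g))
\]
is the least valuation of a $j\times j$ minor of $g$. Thus $d_j(g^\intercal)=d_j(g)$, and the Cauchy--Binet formula gives
\begin{equation}\label{CB}
d_j(gh)\ge d_j(g)+d_j(h),\quad\text{with equality for }j=r.
\end{equation}

\subsubsection*{Hecke operators}
The characteristic functions $T_\lambda$ of the double cosets $K\varpi^{-\lambda}K$, for $\lambda\in P$, form an $R$-basis of $\Hec$. Putting $c=g^{-1}$ in \eqref{action}, we have
\begin{equation}\label{Tlambda}
(T_\lambda\phi)(x)=\sum_{Kc\subseteq K\varpi^\lambda K}\phi(x\cdot c^{-1}).
\end{equation}
The $K$-orbits in $X$ are compact, and they are open because $g\mapsto x\cdot g$ is a submersion. Hence their characteristic functions form an $R$-basis of $\Sph$. We write $x\sim y$ when $x$ and $y$ lie in the same $K$-orbit.

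\section{Orbits of symmetric forms}\label{OrbitSection}
For $e\in P$ and $s\in\{0,1\}^r$, let
\[
D(e,s)\defeq\diag(\eta^{s_1}\varpi^{e_1},\ldots,\eta^{s_r}\varpi^{e_r})\in X,
\]
so that $\ed(D(e,s))=e$. A \emph{block} of $e$ is a maximal interval of indices on which $e$ is constant. Thus $j$ is the last index of a block exactly when $j=r$ or $e_j<e_{j+1}$.

The next statement is the classical Jordan decomposition \cite[\S\S91--92]{OM}. We recall its proof.

\begin{proposition}\label{Jordan}
Every $x\in X$ satisfies $x\sim D(\ed(x),s)$ for some $s$. Moreover, $D(e,s)\sim D(e,t)$ if and only if $\Sigma_j(s)\equiv\Sigma_j(t)\pmod 2$ whenever $j$ is the last index of a block of $e$.
\end{proposition}
\begin{proof}
Since $2\in\OF^\times$, the least valuation of an entry of $x$ is attained by some $x_{ii}$ or by some $x_{ii}+2x_{ij}+x_{jj}$ with $i\ne j$. After a change of basis it is therefore attained by $x_{11}$, and we can clear the rest of the first row and column. Induction and rescaling by unit squares give the first claim.

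The congruences say that $s$ and $t$ have the same sum modulo $2$ on each block. Every element of a finite field is a sum of two squares, so Hensel's lemma gives $\eta=a^2+b^2$ with $a,b\in\OF$. The matrix $\begin{psmallmatrix}a&-b\\b&a\end{psmallmatrix}$ carries $\diag(1,1)$ to $\diag(\eta,\eta)$. Together with permutations inside the blocks, this shows that the congruences are sufficient.

Conversely, let $D(e,t)=k^\intercal D(e,s)k$ with $k\in K$. Applied to the upper left $j\times j$ minor, the Cauchy--Binet formula reads
\[
\prod_{i\le j}\eta^{t_i}\varpi^{e_i}=\sum_{\#I=j}k_I^2\prod_{i\in I}\eta^{s_i}\varpi^{e_i},
\]
where $k_I\in\OF$ is the minor of $k$ with rows $I$ and columns $1,\ldots,j$. Divide by $\varpi^{\Sigma_j(e)}$ and reduce modulo $\varpi$. If $j$ is the last index of a block, all terms with $I\neq\{1,\ldots,j\}$ vanish. So $\eta^{\Sigma_j(t)-\Sigma_j(s)}$ is a square modulo $\varpi$, and its exponent is even.
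\end{proof}

\begin{definition}
A pair $(e,t)\in P\times\{0,1\}^r$ is \emph{reduced} if $e_{i+1}-e_i\ge t_i$ for all $1\le i<r$. We write $\Red$ for the set of reduced pairs, and $\delta(e,t)$ for the characteristic function of the orbit of $D(e,t)$.
\end{definition}

\begin{corollary}\label{labels}
Each orbit contains $D(e,t)$ for exactly one $(e,t)\in\Red$. If $(e,t)\in\Red$ and $D(e,s)\sim D(e,t)$, then $s\ge_\lex t$.
\end{corollary}
\begin{proof}
A pair $(e,t)$ is reduced exactly when $t$ vanishes away from the last indices of the blocks of $e$. There is a unique such $t$ with a prescribed sum modulo $2$ on each block, which proves the first claim.

For the second, suppose $s\neq t$, and let $j$ be the first index with $s_j\ne t_j$. Then $\Sigma_j(s)\not\equiv\Sigma_j(t)\pmod2$, so $j$ is not the last index of a block. Hence $t_j=0$ and $s_j=1$.
\end{proof}

\section{Coset counting}\label{CosetSection}
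The following lemma is a variant of the classical fact that $T_{\lambda+\mu}$ has coefficient $1$ in $T_\lambda T_\mu$; see \cite[Chapters II and V]{Mac}. We prove it directly.

\begin{lemma}\label{onecoset}
Suppose that $D(e,s)=c^\intercal yc$ with $y\in X$ and $c\in G$, and put $\lambda\defeq\ed(c)$. If $e=\ed(y)+2\lambda$, then $Kc=K\varpi^\lambda$.
\end{lemma}
\begin{proof}
By row reduction over $\OF$, there is $k\in K$ with $kc$ lower triangular. Replacing $(c,y)$ by $(kc,y\cdot k^{-1})$, we may assume that $c$ is lower triangular. Then so is $a\defeq c^\intercal y=D(e,s)c^{-1}$, and $v(a_{ii})+v(c_{ii})=e_i$. Looking at upper left minors and using \eqref{CB}, we get
\[
v(a_{11}\cdots a_{jj})\ge d_j(y)+\Sigma_j(\lambda)\quad\text{and}\quad v(c_{11}\cdots c_{jj})\ge\Sigma_j(\lambda).
\]
The left sides add up to $\Sigma_j(e)$, and by hypothesis so do the right sides. Both inequalities are therefore equalities, and $v(c_{jj})=\lambda_j$ for all $j$.

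For $i>j$, the minor of $c$ with rows $1,\ldots,j-1,i$ and columns $1,\ldots,j$ equals $c_{11}\cdots c_{j-1,j-1}\,c_{ij}$. Its valuation is at least $\Sigma_j(\lambda)$, so $v(c_{ij})\ge\lambda_j$. Thus $c\varpi^{-\lambda}$ is integral and triangular, with units on the diagonal, and so lies in $K$.
\end{proof}

\begin{corollary}\label{top}
Let $f,\lambda\in P$, and let $\phi\in\Sph$ be supported on $\{y\in X\colon\ed(y)=f\}$.
\begin{enumerate}
\item If $(T_\lambda\phi)(D(e,s))\ne0$, then $\Sigma_r(e)=\Sigma_r(f+2\lambda)$ and $e\ge_\lex f+2\lambda$.
\item For every $s\in\{0,1\}^r$, we have $(T_\lambda\phi)(D(f+2\lambda,s))=\phi(D(f,s))$.
\end{enumerate}
\end{corollary}
\begin{proof}
A nonzero term of \eqref{Tlambda} at $x=D(e,s)$ gives a factorization $D(e,s)=c^\intercal yc$ with $\ed(c)=\lambda$ and $\ed(y)=f$. By \eqref{CB}, we have $\Sigma_j(e)\ge\Sigma_j(f+2\lambda)$ for all $j$, with equality for $j=r$. This implies (1).

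If $e=f+2\lambda$, Lemma~\ref{onecoset} shows that only the coset $K\varpi^\lambda$ can contribute. Its contribution is $\phi(D(f+2\lambda,s)\cdot\varpi^{-\lambda})=\phi(D(f,s))$, which proves (2).
\end{proof}

\section{The Hecke module structure}\label{HeckeSection}

\subsection{An explicit basis}
\begin{definition}
For reduced pairs, we write $(e,s)\succ(f,t)$ if $\Sigma_r(e)=\Sigma_r(f)$ and
\[
(e_1,\ldots,e_r,s_1,\ldots,s_r)>_\lex(f_1,\ldots,f_r,t_1,\ldots,t_r).
\]
\end{definition}
This is a strict partial order on $\Red$. Only finitely many $(e,s)$ lie above a given $(f,t)$, because the $e_i$ are all at least $f_1$ and have a fixed sum.

\begin{proposition}\label{triangular}
If $(f,t)\in\Red$ and $\lambda\in P$, then $(f+2\lambda,t)\in\Red$ and
\[
T_\lambda\,\delta(f,t)\in\delta(f+2\lambda,t)+\sum_{(e,s)\succ(f+2\lambda,t)}R\,\delta(e,s).
\]
\end{proposition}
\begin{proof}
Adding $2\lambda$ does not decrease any difference $f_{i+1}-f_i$, so $(f+2\lambda,t)$ is reduced. For $(e,s)\in\Red$, the coefficient of $\delta(e,s)$ in $T_\lambda\delta(f,t)$ is the value of that function at $D(e,s)$. The terms with $e\ne f+2\lambda$ have the required form by Corollary~\ref{top}(1). For $e=f+2\lambda$, Corollary~\ref{top}(2) says that the coefficient is $1$ if $D(f,s)\sim D(f,t)$, and $0$ otherwise. So $s=t$ occurs with coefficient $1$, and any other $s$ that occurs has $s>_\lex t$ by Corollary~\ref{labels}.
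\end{proof}

We can now prove Theorem A, in the following explicit form.

\begin{theorem}\label{basis}
Let $\mathcal{B}\subseteq\Red$ be the set of the $4^r$ pairs $(f,t)$ with
\[
t\in\{0,1\}^r,\qquad f_1\in\{0,1\},\qquad f_{i+1}-f_i-t_i\in\{0,1\}\quad\text{for }1\le i<r.
\]
Then the functions $\delta(f,t)$ with $(f,t)\in\mathcal{B}$ form a basis of $\Sph$ over $\Hec$.
\end{theorem}
\begin{proof}
A reduced pair $(e,t)$ amounts to a free choice of $t\in\{0,1\}^r$, of the integer $e_1$, and of the nonnegative integers $e_{i+1}-e_i-t_i$. Dividing these $r$ integers by $2$ with remainder, we see that each element of $\Red$ is uniquely of the form $(f+2\lambda,t)$ with $(f,t)\in\mathcal{B}$ and $\lambda\in P$. By Corollary~\ref{labels}, we may therefore define an $R$-linear endomorphism $U$ of $\Sph$ by
\[
U\delta(f+2\lambda,t)\defeq T_\lambda\,\delta(f,t)\qquad\text{for }(f,t)\in\mathcal{B},\ \lambda\in P.
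\]
By Proposition~\ref{triangular}, $1-U$ sends each basis vector into the span of those with strictly larger labels. There are finitely many of these, so $1-U$ is locally nilpotent, and $\sum_{n\ge0}(1-U)^n$ is an inverse of $U$. Hence the functions $T_\lambda\delta(f,t)$, for $\lambda\in P$ and $(f,t)\in\mathcal{B}$, form an $R$-basis of $\Sph$. Since the $T_\lambda$ form an $R$-basis of $\Hec$, this is the claim.
\end{proof}

\subsection{Variants}
\begin{remark}
When $2\in R^\times$, the same argument gives the basis of \cite[\S5.3]{CZ}. For $f\in P$ and $\sigma\in\{\pm1\}^r$ constant on the blocks of $f$, let $\phi_\sigma(f)$ be the spherical function supported on $\{\ed=f\}$ with value $\prod_i\sigma_i^{s_i}$ at $D(f,s)$. By Proposition~\ref{Jordan} and orthogonality of characters, these functions are well defined and form an $R$-basis of $\Sph$. By Corollary~\ref{top}, the difference $T_\lambda\phi_\sigma(f)-\phi_\sigma(f+2\lambda)$ involves only exponents $e>_\lex f+2\lambda$ with the same sum. The proof of Theorem~\ref{basis} now shows that the $\phi_\sigma(f)$ with
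\[
f_1\in\{0,1\}\quad\text{and}\quad f_{i+1}-f_i-\tfrac12\lvert\sigma_{i+1}-\sigma_i\rvert\in\{0,1\}\quad\text{for }1\le i<r
\]
form a basis over $\Hec$. Up to powers of $2$ and reversal of the indices, this is Corato-Zanarella's basis.
\end{remark}

\begin{remark}
Let $F/F_0$ be an unramified quadratic extension with $\varpi\in F_0$, and let $X$ instead be the space of nondegenerate Hermitian matrices. Its $K$-orbits are represented by the $\varpi^e$ with $e\in P$ \cite{Jac}. Sections~\ref{CosetSection} and~\ref{HeckeSection} apply once the transpose is replaced by the conjugate transpose and $s,t$ are set to $0$. They show that $\Sph$ is free of rank $2^r$ for every $R$, recovering the freeness statements of \cite{Hir99} and \cite{CZ} in this case.
\end{remark}

\begin{thebibliography}{Mac95}

\bibitem[AS17]{AS}
A.~Aizenbud and E.~Sayag, \emph{A short proof of Hironaka's theorem on freeness of some Hecke modules}, arXiv:1709.08214 (2017).

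\bibitem[CZ23]{CZ}
M.~Corato-Zanarella, \emph{Spherical functions of symmetric forms and a conjecture of Hironaka}, arXiv:2311.00147 (2023).

\bibitem[Hir89]{Hir89}
Y.~Hironaka, \emph{Spherical functions of Hermitian and symmetric forms II}, Japan. J. Math. \textbf{15} (1989), 15--51.

\bibitem[Hir99]{Hir99}
Y.~Hironaka, \emph{Spherical functions and local densities on Hermitian forms}, J. Math. Soc. Japan \textbf{51} (1999), 553--581.

\bibitem[Jac62]{Jac}
R.~Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. \textbf{84} (1962), 441--465.

\bibitem[Mac95]{Mac}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[O'M63]{OM}
O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Grundlehren der mathematischen Wissenschaften 117, Springer, 1963.

\end{thebibliography}

\end{document}
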